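\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\title{Zeros of Dirichlet series with a positive level of distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Dirichlet series whose non-negative coefficients satisfy the usual axioms of sieve theory, with main term $cx^\alpha$ and any positive level of distribution, either is an Euler product or has $\gg T$ zeros up to height $T$ in every vertical strip just to the right of $\sigma=\alpha$. No analytic continuation, functional equation or decomposition into $L$-functions is assumed. As applications we obtain such zeros for all non-zero linear combinations of Shintani's zeta functions of binary cubic forms, for the series counting cubic fields, and for the Witten zeta function of every simple Lie algebra of rank at least two.
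\end{abstract}

\maketitle

\section{Introduction}

In \cite{DH}, Davenport and Heilbronn discovered that the Hurwitz zeta function $\zeta(s,m/q)$, with $(m,q)=1$ and $q\geq3$, vanishes infinitely often in the half-plane $\sigma>1$. They proved the same for the Epstein zeta function of a definite binary quadratic form whose discriminant is fundamental and has class number larger than one. An absolutely convergent Euler product can vanish only through one of its factors, so these results raise a converse problem: for which classes of Dirichlet series does non-vanishing in the half-plane of absolute convergence force an Euler product?

Saias and Weingartner \cite{SW} solved this problem for periodic coefficients. Booker and Thorne \cite{BT} solved it for polynomials in automorphic $L$-functions satisfying the Ramanujan conjecture, and Righetti \cite{Ri} for combinations of Euler products with orthogonal coefficients. In all these works the series is known in advance to be a combination of finitely many Euler products, whose values are then moved independently. A second group of results, such as those of Cassels \cite{Ca} and of Str\"ombergsson and S\"odergren \cite{SS}, concerns general Dirichlet series and rests on linear independence of the exponents. Many series of arithmetic interest belong to neither group; for instance, Thorne \cite{Th2} proved that Shintani's zeta functions are not finite sums of Euler products. On the other hand some hypothesis is necessary: the series $1/(2-\zeta(s))$ has positive coefficients, no Euler product and no zeros where it converges, and further non-vanishing series were given by Banks \cite{Ba}. Here we solve the problem under the axioms of sieve theory, which only concern averages of the coefficients over the multiples of small integers.

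We call a multiplicative function $g$ a \emph{density of dimension} $\kappa\geq0$ if $1\geq g(p)\geq g(p^2)\geq\dots\geq0$ for every prime $p$ and, for some $0<\delta\leq1$,
\begin{equation}\label{eq:density}
g(p^v)\ll\min(p^{-1},p^{-\delta v})\quad(v\geq1),\qquad \sum_{p\leq x}g(p)=\kappa\log\log x+O(1).
\end{equation}
Fix $\alpha>0$. We say that a sequence $a(n)$ has \emph{main term} $\gamma(d)x^\alpha$ if there is $0<\theta\leq1$ such that, for every $B>0$ and $x\geq2$,
\begin{equation}\label{eq:level}
\sum_{d\leq x^\theta}\Bigg|\sum_{\substack{n\leq x\\ d\mid n}}a(n)-\gamma(d)x^\alpha\Bigg|\ll_B\frac{x^\alpha}{(\log x)^B}.
\end{equation}
A density $g$ determines the Euler product
$$E(s,g)=\prod_p\frac{M_p(p^{\alpha-s},g)}{m_p},\qquad M_p(z,g)=\sum_{v\geq0}\big(g(p^v)-g(p^{v+1})\big)z^v,$$
where $m_p=1-g(p)$ if $g(p)<1$ and $m_p=1$ otherwise. It converges absolutely for $\sigma>\alpha$, and it equals $\zeta(s)$ when $\alpha=1$ and $g(d)=1/d$. Finally, we say that $F(s)$ has \emph{property} $(Z_\alpha)$ if there is $\eps>0$ such that, whenever $\alpha\leq\sigma_1<\sigma_2\leq\alpha+\eps$, we have
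$$\#\{s=\sigma+it: F(s)=0,\ \sigma_1<\sigma<\sigma_2,\ |t|\leq T\}\gg_{\sigma_1,\sigma_2} T\qquad\text{for all large }T.$$

\begin{theorem}\label{thm:main}
Let $a(n)\geq0$ have main term $c\,g(d)x^\alpha$, where $c>0$ and $g$ is a density, and let $F(s)=\sum_{n\geq1}a(n)n^{-s}$. If $F(s)$ is a constant multiple of $E(s,g)$, then it has no zeros in some strip $\alpha<\sigma<\alpha+\eps$. In every other case it has property $(Z_\alpha)$.
\end{theorem}

Thus the absence of zeros, together with the averages \eqref{eq:level}, determines every single coefficient. The first assertion is elementary: $M_p(z,g)$ has no zeros in $|z|\leq1$ if $g(p)<1/2$, and for each of the finitely many other primes it is a non-zero holomorphic function in $|z|<p^\delta$. The second assertion is the case $k=1$, $b=a$ of the next theorem, which allows complex coefficients and several densities.

\begin{theorem}\label{thm:general}
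Let $g_1,\dots,g_k$ be densities of dimension $\kappa$ with
\begin{equation}\label{eq:close}
\sum_p\sum_{v\geq1}|g_j(p^v)-g_1(p^v)|<\infty,\qquad j=1,\dots,k.
\end{equation}
Let $F(s)=\sum_{n\geq1}a(n)n^{-s}$ have complex coefficients, and suppose that
\begin{enumerate}
\item[(i)] $a(n)$ has main term $\sum_jc_jg_j(d)x^\alpha$, where $\sum_jc_jg_j$ is not identically zero;
\item[(ii)] $|a(n)|\leq b(n)$, where $b(n)$ has main term $\sum_jc'_jg_j(d)x^\alpha$ for some constants $c_j'$.
\end{enumerate}
If $F(s)$ does not have property $(Z_\alpha)$, then $\kappa=1$ and $F(s)$ is a linear combination of $E(s,g_1),\dots,E(s,g_k)$.
\end{theorem}

Nothing is assumed about the values of $a(n)$ at the primes, as the following example illustrates.

\begin{corollary*}
The series $\sum_{n\geq1}\Lambda(n+1)n^{-s}$, where $\Lambda$ is the von Mangoldt function, has property $(Z_1)$.
\end{corollary*}
\begin{proof}
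By the Bombieri--Vinogradov theorem the main term is $g(d)x$, where $1/g$ is Euler's function. The coefficient of $14^{-s}$ in $E(s,g)$ is positive, while $\Lambda(15)=0$.
\end{proof}

Our principal application is to the functions $\xi^\pm(s)$ of Shintani \cite{Sh}. They are the sums of $|\mathrm{Stab}(f)|^{-1}|\mathrm{Disc}(f)|^{-s}$ over the $\mathrm{SL}_2(\Z)$-classes of integral binary cubic forms $f$ with $\pm\mathrm{Disc}(f)>0$. Their zeros were investigated by Thorne \cite{Th1}, who found that the analogue of the Riemann hypothesis fails and who approached zeros with $\sigma>1$ by numerical computations for individual functions. The following theorem covers all combinations, including the functions $\sqrt3\,\xi^+\pm\xi^-$ which diagonalize the functional equation, and all strips near $\sigma=1$.

\begin{theorem}\label{thm:shintani}
For every $(c_+,c_-)\in\C^2\setminus\{(0,0)\}$ the function $c_+\xi^+(s)+c_-\xi^-(s)$ has property $(Z_1)$. So has $\sum_K|D_K|^{-s}$, where $D_K$ is the discriminant of $K$ and $K$ runs over the isomorphism classes of all cubic fields, or of those with a given signature.
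\end{theorem}

Another application is to sums over the values of a form. Recall that the Witten zeta function of a complex simple Lie algebra $\mathfrak g$ is $\zeta_{\mathfrak g}(s)=\sum_V(\dim V)^{-s}$, the sum being over the finite-dimensional irreducible representations. Its abscissa of convergence is $2/h$, where $h$ is the Coxeter number (Larsen and Lubotzky \cite{LL}). Nakamura and Pa\'nkowski \cite{NP} found zeros of its analogues in several variables, but we know of no earlier result on the zeros of $\zeta_{\mathfrak g}(s)$ for $\sigma>2/h$.

\begin{theorem}\label{thm:forms}
\textup{(a)} Let $P\in\Z[x_1,\dots,x_m]$ be a positive definite form of degree $D$ without repeated factors. If $D\nmid m$, then $\sum_{u\in\Z^m\setminus\{0\}}P(u)^{-s}$ has property $(Z_{m/D})$.

\textup{(b)} If $\mathfrak g$ has rank at least two, then $\zeta_{\mathfrak g}(s)$ has property $(Z_{2/h})$.
\end{theorem}

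Section \ref{sec:sieve} contains the sieve estimates. Theorem \ref{thm:general} is proved in Section \ref{sec:proof}, and Theorems \ref{thm:shintani} and \ref{thm:forms} in Sections \ref{sec:shintani} and \ref{sec:forms}. As in \cite{DH} and \cite{SW}, we use Bohr's principle \cite{Bo} to replace $n^{-it}$ by a completely multiplicative twist. We then divide the large primes into many blocks, each of which can be switched on or off. If all blocks are off, the dependence of the twisted series on the small primes is given by the actual coefficients. If at least one block is on, the sieve shows that it is given by the densities. In the absence of zeros the logarithm of the twisted series is close to a polynomial of small degree in the switches, and such a polynomial cannot distinguish these two situations. The approximation of the logarithm is the idea behind Barvinok's interpolation method \cite{Bar}, which Gamarnik \cite{Ga} and Regts \cite{Re} used to deduce decay of correlations from the absence of zeros of partition functions. The fact about polynomials is the lower bound of Nisan and Szegedy \cite{NS} for the approximate degree of the Boolean function OR.

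\begin{remarks*}
(a) In Theorem \ref{thm:general} one cannot replace the linear combination by a single Euler product, as $\zeta(s)(3+2^{-s}+3^{-s})$ shows.\\
(b) Theorem \ref{thm:forms}(a) includes the Epstein zeta functions of all positive definite integral quadratic forms in an odd number $m\geq3$ of variables. The condition on the rank in (b) is necessary, since $\zeta_{\mathfrak{sl}_2}(s)=\zeta(s)$.\\
(c) We need a non-zero main term of size $x^\alpha$. Our results therefore do not contain those of \cite{SW,BT,Ri}, which also apply to series without such a term.
\end{remarks*}

\subsection*{Notation}
A \emph{twist} is a completely multiplicative function $\varphi$ with $|\varphi(p)|\leq1$ for all $p$; it is \emph{unimodular} if $|\varphi(p)|=1$ for all $p$. We write $F^\varphi(s)=\sum_na(n)\varphi(n)n^{-s}$ and $M_{j,p}(z)=M_p(z,g_j)$. The letter $S$ denotes the set of all primes up to some bound, so large that $2\in S$ and $g_j(p)\leq1/2$ for all $j$ and all $p\notin S$. We write $n_S$ for the largest divisor of $n$ composed of primes in $S$, and $F_S(s)=\sum_{n=n_S}a(n)n^{-s}$. The number of prime factors of $n$, counted with multiplicity, is $\Omega(n)$. Implied constants may depend on the sequences, on the densities, on $S$ and on $B$, but never on the twist.

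\section{Sieve estimates for twisted sums}\label{sec:sieve}

In this section and the next we work under the hypotheses of Theorem \ref{thm:general}, with common values of $\theta$ and $\delta$. The non-vanishing of $\sum_jc_jg_j$ is not used in this section, so every estimate for $a(n)$ also holds for $b(n)$, with $c_j'$ in place of $c_j$.

For $1\leq y\leq x$ let $\mathcal M(x,y)$ consist of $1$ and of the prime powers $p^v\leq x^{\theta/2}$ with $p>y$. Then
\begin{equation}\label{eq:omega}
\sum_{p>y}v_p(n)\leq\frac4\theta\,\#\{m\in\mathcal M(x,y):m\mid n\},\qquad n\leq x.
\end{equation}
Indeed, the primes $p>x^{\theta/2}$ contribute at most $2/\theta$. If $p\leq x^{\theta/2}$ and $p^w$ is the largest power of $p$ not exceeding $x^{\theta/2}$, then $v_p(n)\leq4w/\theta$, and hence $v_p(n)\leq(4/\theta)\min(v_p(n),w)$.

\begin{lemma}\label{lem:basic}
Uniformly for $0<\eta\leq1/2$ and $d\geq1$ we have
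\begin{gather}
\sum_{d\mid n}\frac{b(n)}{n^{\alpha+\eta}}\ll\log2d+\frac1\eta\max_jg_j(d),\label{eq:multiples}\\
\sum_n\frac{b(n)\log n}{n^{\alpha+\eta}}\ll\frac1{\eta^2},\qquad \sum_n\frac{b(n)\Omega(n)}{n^{\alpha+\eta}}\ll\frac1\eta\log\frac1\eta.\label{eq:moments}
\end{gather}
Moreover, uniformly for $N\geq1$ and for all sets $\mathcal P$ of at most $m$ primes,
\begin{equation}\label{eq:few}
\sum_{\substack{n\geq N\\ p\mid n\Rightarrow p\in\mathcal P}}\frac{b(n)}{n^\alpha}\ll_m\frac1{\log2N}.
\end{equation}
\end{lemma}
\begin{proof}
The sum of $b(n)$ over the multiples of $d$ up to $x$ is always $O(x^\alpha)$, and for $x\geq(2d)^{1/\theta}$ it is $\ll x^\alpha(\max_jg_j(d)+(\log x)^{-2})$. Partial summation gives \eqref{eq:multiples} and the first bound in \eqref{eq:moments}. The second follows in the same way from $\sum_{n\leq x}b(n)\Omega(n)\ll x^\alpha\log\log3x$, which is a consequence of \eqref{eq:level} and of \eqref{eq:omega} with $y=1$.

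Taking the difference of the terms $d=1$ of \eqref{eq:level} at $x=n$ and $x=n-1$, we get $b(n)\ll_m n^\alpha(\log2n)^{-m-2}$. At most $(i+1)^m$ integers below $2^{i+1}$ are composed of primes in $\mathcal P$, and \eqref{eq:few} follows.
\end{proof}

Since $M_{j,p}(z)=1+\sum_{v\geq1}g_j(p^v)(z^v-z^{v-1})$, for $p\notin S$ and $0\leq z\leq1$ we have
\begin{gather}
\tfrac12\leq1-g_j(p)\leq M_{j,p}(z)\leq1-(1-z)g_j(p),\qquad 1-M_{j,p}(z)\ll\frac{1-z}p,\label{eq:Mbounds}\\
\left|\frac{M_{j,p}(z)}{M_{1,p}(z)}-1\right|\leq2\sum_{v\geq1}|g_j(p^v)-g_1(p^v)|.\label{eq:Mratio}
\end{gather}
From now on, for $x\geq100$, we put
$$L=L(x)=\log\log x,\qquad y=y(x)=x^{1/L^2}.$$
If $\varphi$ is a twist with $0\leq\varphi(p)\leq1$ for $p\notin S$, we put
$$W(u)=\prod_{p\leq u,\ p\notin S}M_{1,p}(\varphi(p)).$$

\begin{lemma}\label{lem:sieve}
Let $x\geq100$ and $0\leq\rho\leq1$. Let $\varphi$ be a twist such that $0\leq\varphi(p)\leq1$ for $p\notin S$, and $\varphi(p)\geq1-\rho$ for those $p\notin S$ with $p>y$. Then, for every $B>0$,
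$$\sum_{n\leq x}a(n)\varphi(n)=x^\alpha\sum_jc_j\prod_{p\leq y}M_{j,p}(\varphi(p))+O\!\left(\rho\,x^\alpha W(y)\log L+\frac{x^\alpha}{(\log x)^B}\right).$$
In particular, for every twist with $0\leq\varphi(p)\leq1$ outside $S$,
\begin{equation}\label{eq:upper}
\sum_{n\leq x}b(n)|\varphi(n)|\ll x^\alpha\big(W(y)\log L+(\log x)^{-2}\big).
\end{equation}
\end{lemma}
\begin{proof}
We may suppose that $x$ is large, so that all primes in $S$ are below $y$. Let $\varphi_y$ be the twist which agrees with $\varphi$ at the primes $p\leq y$ and equals $1$ at the others. We treat $\varphi_y$ by Brun's pure sieve (cf. \cite[Chapter 6]{FI}).

Let $H=\lceil CL\rceil$, where $C$ is large in terms of $B$. Let $Y=y^{2/\delta}$, and for $p\leq y$ let $V_p$ be the largest $v$ with $p^v\leq Y$. Put $u_p(n)=\varphi(p)^{\min(v_p(n),V_p)}-1$, and let $U(n)$ be the sum of $\prod_{p\in\mathcal P}u_p(n)$ over all sets $\mathcal P$ of at most $H$ primes $p\leq y$. Then
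$$U(n)=\sum_{d\mid n}\lambda(d),\qquad \lambda(d)=\prod_{p^v\|d}\big(\varphi(p)^v-\varphi(p)^{v-1}\big),$$
where $d$ is restricted to the products of at most $H$ prime powers $p^v$ with distinct $p\leq y$ and $v\leq V_p$. For these $d$ we have $|\lambda(d)|\leq2^{|S|}$ and $d\leq Y^H\leq x^{\theta/2}$. Sorting the sets of more than $H$ primes by their $H+1$ smallest elements, we find
$$\prod_{p\leq y}(1+u_p)-U=\sum_{p_0<\dots<p_H\leq y}u_{p_0}\cdots u_{p_H}\prod_{p_H<p\leq y}(1+u_p).$$
Here $|1+u_p|\leq1$, $|u_p|\leq1$ for $p\notin S$, and $u_p(n)=0$ if $p\nmid n$. Hence
\begin{equation}\label{eq:brun}
\varphi_y(n)-U(n)\ll R(n):=\#\{p\leq y:p^{V_p+1}\mid n\}+\#\{p_0<\dots<p_H\leq y:p_0\cdots p_H\mid n\}.
\end{equation}
The moduli occurring in $R(n)$ are at most $x^\theta$. By \eqref{eq:density}, the sum of $g_j$ over them is
$$\ll yY^{-\delta}+\frac{((\kappa+1)L)^{H+1}}{(H+1)!}\ll(\log x)^{-B-1}$$
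if $C$ is large enough. So \eqref{eq:level} gives
\begin{equation}\label{eq:R}
\sum_{n\leq x}b(n)R(n)\ll x^\alpha(\log x)^{-B-1}.
\end{equation}
We may also take expectations in \eqref{eq:brun} for a random integer $n$, composed of primes $p\leq y$, whose exponents are independent and satisfy $\mathbb P(p^v\mid n)=g_j(p^v)$. This gives
\begin{equation}\label{eq:model}
\sum_d\lambda(d)g_j(d)=\prod_{p\leq y}M_{j,p}(\varphi(p))+O\big((\log x)^{-B-1}\big).
\end{equation}
By \eqref{eq:level} and \eqref{eq:brun}--\eqref{eq:model}, the sum $\sum_{n\leq x}a(n)\varphi_y(n)$ equals the main term of the lemma up to $O(x^\alpha(\log x)^{-B})$.

It remains to restore the primes $p>y$. By \eqref{eq:omega},
$$|\varphi(n)-\varphi_y(n)|\leq\rho\,|\varphi_y(n)|\sum_{p>y}v_p(n)\ll\rho\,|\varphi_y(n)|\,\#\{m\in\mathcal M(x,y):m\mid n\}.$$
We multiply by $b(n)$, sum over $n\leq x$, and apply \eqref{eq:brun} to the twist $|\varphi|$. The last cardinality is $O(\log x)$, so the contribution of $R(n)$ is acceptable by \eqref{eq:R}. In the contribution of $U(n)$ we have $(d,m)=1$, and the moduli $dm$ are distinct and at most $x^\theta$. By \eqref{eq:level} and \eqref{eq:model} this contribution is
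$$\ll\rho\,x^\alpha\sum_j\prod_{p\leq y}M_{j,p}(|\varphi(p)|)\sum_{m\in\mathcal M(x,y)}g_j(m)+\frac{x^\alpha}{(\log x)^B}.$$
The products are $O(W(y))$ by \eqref{eq:close} and \eqref{eq:Mratio}, and the sums over $m$ are $\ll1+\sum_{y<p\leq x}1/p\ll\log L$. This proves the asymptotic formula. Applying it to $b$ and $|\varphi|$ with $\rho=1$, we obtain \eqref{eq:upper}.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

We need the following form of the theorem of Nisan and Szegedy \cite{NS}. We include its short proof, by symmetrization and Markov's inequality.

\begin{lemma}\label{lem:or}
Let $P$ be a complex polynomial of total degree at most $K$ in $J\geq8K^2$ variables, where $K\geq1$, and let $r>0$. If $|P(w)|\leq\eps$ for all $w\in\{0,r\}^J\setminus\{0\}$, then $|P(0)|\leq4\eps$.
\end{lemma}
\begin{proof}
Let $f(u)$ be the expectation of $P(w)$ when the coordinates of $w$ are independent, and equal to $r$ with probability $u$ and to $0$ otherwise. Then $f$ is a polynomial of degree at most $K$, and $|f(u)-(1-u)^JP(0)|\leq\eps$ on $[0,1]$. Markov's inequality gives $|f'|\leq2K^2(|P(0)|+\eps)$ on $[0,1]$. Therefore
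$$(1-e^{-1})|P(0)|-\eps\leq|f(0)-f(1/J)|\leq\tfrac14(|P(0)|+\eps),$$
and the lemma follows.
\end{proof}

By \eqref{eq:multiples} with $d=1$ there is a constant $C_0$ such that
\begin{equation}\label{eq:trivial}
|F^\varphi(\alpha+\eta)|\leq C_0/\eta
\end{equation}
for all twists and all $0<\eta\leq1/2$. By absolute convergence, $F^\varphi(\alpha+\eta)$ is a continuous function of $\varphi$ on the compact product of the discs $|\varphi(p)|\leq1$.

Suppose that $F^\varphi(\sigma_0)=0$ for some $\sigma_0>\alpha$ and some unimodular $\varphi$. Since $F^\varphi$ is not identically zero, it has no zeros on small circles centred at $\sigma_0$. By the Kronecker--Weyl theorem, $F(s+i\tau)$ is as close to $F^\varphi(s)$ as we wish on such a circle for a set of real $\tau$ of positive lower density. By Rouch\'e's theorem, $F(s)$ then has $\gg T$ zeros with $|t|\leq T$ in every open vertical strip containing $\sigma_0$. We are assuming that $(Z_\alpha)$ fails. Hence there is a sequence of positive numbers $\eta\to0$ such that
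\begin{equation}\label{eq:torus}
F^\varphi(\alpha+\eta)\neq0\qquad\text{for every unimodular }\varphi.
\end{equation}
For the rest of the proof $\eta$ runs through this sequence, and $\ell=\log(1/\eta)$.

For real $t$ put
$$\Gamma_S(t)=\sum_jc_j\prod_{p\in S}M_{j,p}(p^{-it}),\qquad G_S(t)=\sum_jc_j\Delta_{j,S}\prod_{p\in S}M_{j,p}(p^{-it}),\qquad \Delta_{j,S}=\prod_{p\notin S}\frac{1-g_j(p)}{1-g_1(p)}.$$
The last product converges by \eqref{eq:close}, and it tends to $1$ as $S$ grows. The functions $\Gamma_S(t)$, $G_S(t)$ and, by \eqref{eq:few}, $F_S(\alpha+it)$ are absolutely convergent Dirichlet series in $it$. If $d=d_S$, the sums of the coefficients of $\Gamma_S$ and $G_S$ over the multiples of $d$ are $\sum_jc_jg_j(d)$ and $\sum_jc_j\Delta_{j,S}g_j(d)$ respectively. So by (i) none of the three series is identically zero when $S$ is large, and we consider only such $S$. By the reflection principle none of them vanishes on an interval. Hence there is an interval $I_S$ of positive length on which none of them has a zero. Lemma \ref{lem:sieve} with $\rho=0$ and partial summation give
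\begin{equation}\label{eq:pole}
\eta F^\varphi(\alpha+\eta)\longrightarrow\alpha\Gamma_S(t)\qquad\text{if }\varphi(p)=p^{-it}\text{ for }p\in S\text{ and }\varphi(p)=1\text{ for }p\notin S.
\end{equation}
In particular there are a unimodular twist $\varphi_0$ and $c_0>0$ with $|F^{\varphi_0}(\alpha+\eta)|\geq c_0/\eta$ for all small $\eta$.

\medskip
\emph{Step 1: from circles to discs.} We show that there is a set $S_0$ such that, for all small $\eta$,
\begin{equation}\label{eq:disc}
F^\varphi(\alpha+\eta)\neq0\qquad\text{for every twist with }|\varphi(p)|=1\text{ for }p\in S_0.
\end{equation}

For a prime $q$, let $\nu_q$ be the winding number of $F^\varphi(\alpha+\eta)$ around $0$ when $\varphi(q)$ runs over the unit circle and the other values of the unimodular twist $\varphi$ are kept fixed. By \eqref{eq:torus} and connectedness, $\nu_q$ does not depend on these other values. Changing $\varphi_0(q)$ alters $F^{\varphi_0}(\alpha+\eta)$ by at most $2\sum_{q\mid n}b(n)n^{-\alpha-\eta}$. Hence $\nu_q\neq0$ implies
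\begin{equation}\label{eq:heavy}
\sum_{q\mid n}\frac{b(n)}{n^{\alpha+\eta}}\geq\frac{c_0}{2\eta},
\end{equation}
and then $\eta\log2q+1/q\gg1$ by \eqref{eq:multiples}. So we can choose $S_0$, independent of $\eta$, such that $\log q\gg1/\eta$ for all $q$ in the set $\mathcal Q=\{q\notin S_0:\nu_q\neq0\}$. We multiply \eqref{eq:heavy} by $\log q$, sum over $q\in\mathcal Q$ and use the first bound in \eqref{eq:moments}. This gives $|\mathcal Q|\ll1$.

Let $\mu>0$ be the minimum of $|F^\varphi(\alpha+\eta)|$ over the unimodular twists. For a set $\mathcal P$ of primes outside $S_0\cup\mathcal Q$, let $\mathcal T(\mathcal P)$ be the connected set of twists with $|\varphi(p)|=1$ for $p\notin\mathcal P$. Suppose that $|F^\varphi(\alpha+\eta)|\geq\mu$ on $\mathcal T(\mathcal P)$, and let $q\notin S_0\cup\mathcal Q\cup\mathcal P$. The winding number in the variable $\varphi(q)$ is constant on $\mathcal T(\mathcal P)$, so it is zero. By the argument principle there are no zeros with $|\varphi(q)|\leq1$, and by the minimum modulus principle the lower bound $\mu$ extends to $\mathcal T(\mathcal P\cup\{q\})$. By induction it holds for every finite $\mathcal P$. By continuity it holds on the set $\mathcal T$ of all twists with $|\varphi(p)|=1$ for $p\in S_0\cup\mathcal Q$.

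It remains to see that $\mathcal Q$ is empty. Fix $t\in I_{S_0}$, and take $\varphi(p)=p^{-it}$ on $S_0$ and $\varphi(p)=0$ outside $S_0\cup\mathcal Q$. Whatever the values of $\varphi$ on $\mathcal Q$, \eqref{eq:few} gives
$$F^\varphi(\alpha+\eta)=F_{S_0}(\alpha+\eta+it)+O(\eta)=F_{S_0}(\alpha+it)+o(1).$$
For small $\eta$ and $q\in\mathcal Q$, the winding number in the variable $\varphi(q)$ therefore vanishes at such a twist. As $\mathcal T$ is connected, $\nu_q=0$, a contradiction. This proves \eqref{eq:disc}. We now fix any $S\supseteq S_0$.

\medskip
\emph{Step 2: the dimension is at most one.} Suppose that $\kappa>1$. We show that there is a phase transition, which, as in the theory of Yang and Lee \cite{YL}, is incompatible with the absence of zeros. Fix $t\in I_S$. For $|w|\leq1$ let $\Psi(w)=F^\varphi(\alpha+\eta)$, where $\varphi(p)=p^{-it}$ on $S$ and $\varphi(p)=w$ outside $S$. By \eqref{eq:trivial} and \eqref{eq:disc}, the function
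$$h(w)=\log(C_0/\eta)-\log|\Psi(w)|$$
is non-negative and harmonic in the unit disc. Since $\Psi(0)=F_S(\alpha+\eta+it)$, we have $h(0)=\ell+O(1)$.

Choose $0<r_0<1$ with $\kappa(1-r_0)>1$. For $w=r_0$ we have $W(y)\ll(\log y)^{-\kappa(1-r_0)}$ by \eqref{eq:Mbounds}, so \eqref{eq:upper} shows that $\sum_nb(n)|\varphi(n)|n^{-\alpha}$ converges. Hence $\Psi(w)\ll1$, and $h(w)\geq\ell-O(1)$, for $|w|\leq r_0$. By Harnack's theorem a subsequence of the functions $h/\ell$ converges to a harmonic function. The limit equals $1$ at the origin and has a local minimum there, so it is identically $1$.

On the other hand $|\Psi(1)|\gg1/\eta$ by \eqref{eq:pole}, and $\Psi'(w)\ll\ell/\eta$ by \eqref{eq:moments}. So $h(w_1)\ll1$ at $w_1=1-c/\ell$, if $c>0$ is a small constant. For $0\leq w\leq w_1$, Harnack's inequality gives
$$h(w)\leq\frac{(1+w_1)(1-w)}{(1-w_1)(1+w)}\,h(w_1)\ll(1-w)\ell.$$
Thus $h(w)/\ell\leq1/2$ for a fixed $w<1$ close to $1$ and all large $\ell$. This contradiction shows that $\kappa\leq1$. By \eqref{eq:density} and \eqref{eq:Mbounds} it follows that
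\begin{equation}\label{eq:monotone}
W(u)\log u\ll W(u')\log u',\qquad2\leq u\leq u',
\end{equation}
for every twist with $0\leq\varphi(p)\leq1$ outside $S$.

\medskip
\emph{Step 3: the blocks.} We put
$$J=\lfloor\ell^{1/2}\rfloor,\qquad A=\frac{\ell}{J+1},\qquad\eta_i=e^{-(i+1)A}\quad(0\leq i\leq J),\qquad\rho=\ell^{-1/10},\qquad r=1-\rho,$$
so that $A\sim\ell^{1/2}$ and $\eta_J=\eta$. For $w=(w_1,\dots,w_J)$ in the closed unit polydisc, let $z_w$ be the completely multiplicative function with
$$z_w(p)=\sum_{i=1}^Jw_i\big(p^{-\eta_i}-p^{-\eta_{i-1}}\big),$$
and let
$$\Phi(t,w)=\sum_n\frac{a(n)}{n^\alpha}\,n_S^{-\eta-it}\,z_w(n/n_S).$$
Since $|z_w(p)|\leq p^{-\eta}$, this is $F^\varphi(\alpha+\eta)$ for a twist as in \eqref{eq:disc}. So $\Phi$ is continuous, holomorphic in $w$, and
\begin{equation}\label{eq:Phi}
0<|\Phi(t,w)|\leq C_0e^\ell,\qquad\Phi(t,0)=F_S(\alpha+it)+o(1),
\end{equation}
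uniformly in $t$. We claim that for each $w\in\{0,r\}^J\setminus\{0\}$ there is $N=N(w,\eta)>0$, independent of $t$, such that
\begin{equation}\label{eq:claim}
\Phi(t,w)=N\big(G_S(t)+o(1)\big),
\end{equation}
uniformly in $t$ and $w$.

Let $m\geq1$ be the largest index with $w_m=r$. Define $\varphi(p)=p^{-it}$ for $p\in S$ and $\varphi(p)=p^{\eta_m}z_w(p)$ for $p\notin S$. Then
\begin{equation}\label{eq:profile}
0\leq r\big(1-p^{\eta_m-\eta_{m-1}}\big)\leq\varphi(p)\leq r\big(1-p^{\eta_m-\eta_0}\big),\qquad p\notin S.
\end{equation}
Thus $\varphi$ is a twist, and the associated function $W$ does not depend on $t$. Define $X$ by $\log X=e^{-A/2}/\eta_m=e^{A/2}/\eta_{m-1}$. For $x\geq X$ we have $\log y(x)\geq e^{A/2}/(\ell^2\eta_{m-1})$, so \eqref{eq:profile} gives
\begin{equation}\label{eq:nearone}
\varphi(p)\geq1-2\rho\qquad\text{for }p>y(x),\ x\geq X.
\end{equation}
We take
$$N=\alpha\int_X^\infty W(y(x))\frac{dx}{x^{1+\eta_m}}.$$
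Let $X'=\exp(1/\eta_m)$. The part $X\leq x\leq X'$ of the integral is $\gg W(X')/\eta_m$, and $W(X')\geq W(X)e^{-O(\rho A)}$ by \eqref{eq:Mbounds} and \eqref{eq:nearone}. Using \eqref{eq:monotone} for the second inequality, we get
\begin{equation}\label{eq:Nlarge}
N\gg e^{A/3}W(X)\log X\gg e^{A/3}.
\end{equation}

We first evaluate
\begin{equation}\label{eq:integral}
F^\varphi(\alpha+\eta_m)=(\alpha+\eta_m)\int_1^\infty\Big(\sum_{n\leq x}a(n)\varphi(n)\Big)\frac{dx}{x^{1+\alpha+\eta_m}}.
\end{equation}
By \eqref{eq:upper}, \eqref{eq:monotone} and \eqref{eq:Nlarge}, the range $x\leq X$ contributes
$$\ll1+W(X)\log X\int_{100}^X\frac{L^2\log L}{x\log x}\,dx\ll\ell^4\,W(X)\log X=o(N).$$
For $x\geq X$ we use Lemma \ref{lem:sieve} with $2\rho$ in place of $\rho$, as we may by \eqref{eq:nearone}. We split the integral of its error term at $\log x=\eta^{-2}$. The lower part is $O(\rho N\log\ell+1)$, and the upper part is $O(1)$ because $\eta_m\geq\eta$ and $W\leq1$. Both are $o(N)$. As for the main term, \eqref{eq:profile} gives $\varphi(p)\leq\eta_0\log p\to0$ for each fixed $p\notin S$, and $y(X)\to\infty$. By \eqref{eq:close}, \eqref{eq:Mratio} and dominated convergence,
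$$\sum_jc_j\prod_{p\leq y}M_{j,p}(\varphi(p))=W(y)\big(G_S(t)+o(1)\big),$$
uniformly in $t$, $w$ and $x\geq X$. Therefore \eqref{eq:integral} equals $N(G_S(t)+o(1))$. The same computation for $b(n)$, with $t=0$, shows that
\begin{equation}\label{eq:absolute}
\sum_nb(n)|\varphi(n)|n^{-\alpha-\eta_m}\ll N.
\end{equation}

The series $\Phi(t,w)$ is obtained from $F^\varphi(\alpha+\eta_m)$ by multiplying the $n$-th term by $n_S^{\eta_m-\eta}$. If $n_S\leq\exp(\ell^2)$, this factor is $1+O(\eta_0\ell^2)$, so by \eqref{eq:absolute} these terms change by $o(N)$ in total. If $n_S>\exp(\ell^2)$, then for some $p\in S$ the integer $n$ is divisible by the least power of $p$ exceeding $\exp(\ell^2/|S|)$. The $n$-th term of either series is at most $b(n)n^{-\alpha-\eta}$ in modulus. By \eqref{eq:multiples} these terms contribute
$$\ll\ell^2+\exp(\ell-\delta\ell^2/|S|)=o(N).$$
This proves \eqref{eq:claim}.

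\medskip
\emph{Step 4: conclusion.} By \eqref{eq:Phi} we may choose a continuous logarithm of $\Phi$ on the product of $\R$ and the closed polydisc. Fix $t_1,t_2\in I_S$ and put
$$D(w)=\log\Phi(t_2,w)-\log\Phi(t_1,w).$$
Let $\beta_F$ and $\beta_G$ be the increments, from $t_1$ to $t_2$, of continuous logarithms of $F_S(\alpha+it)$ and $G_S(t)$. Since \eqref{eq:Phi} and \eqref{eq:claim} are uniform in $t$, we have
\begin{equation}\label{eq:two}
D(0)=\beta_F+o(1),\qquad D(w)=\beta_G+o(1)\quad\text{uniformly for }w\in\{0,r\}^J\setminus\{0\}.
\end{equation}
Let $t\in\{t_1,t_2\}$ and let $w$ lie in the closed polydisc. By \eqref{eq:Phi}, the function $z\mapsto\log\Phi(t,zw)-\log\Phi(t,0)$ has real part at most $\ell+O(1)$ in the unit disc. By Carath\'eodory's inequality all its Taylor coefficients are $O(\ell)$. So for $n\geq1$ the homogeneous part of degree $n$ of $D$ is $O(\ell r^n)$ on $\{0,r\}^J$. On this set $D$ therefore differs from its Taylor polynomial $P$ of degree $K=\lfloor\ell^{1/5}\rfloor$ by
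$$\ll\ell\rho^{-1}e^{-\rho K}=o(1).$$
We have $J\geq8K^2$ for large $\ell$. Lemma \ref{lem:or}, applied to $P-\beta_G$, and \eqref{eq:two} now give $\beta_F=\beta_G$.

Thus $F_S(\alpha+it)/G_S(t)$ is constant on $I_S$. By the reflection principle again, $F_S(s)$ is a constant multiple of $\sum_jc_j\Delta_{j,S}\prod_{p\in S}M_{j,p}(p^{\alpha-s})$. Let $E_S(s,g_j)$ be the part of the product $E(s,g_j)$ over $p\in S$. For every large $S$, the set
$$\Big\{(\lambda_1,\dots,\lambda_k)\in\C^k:F_S(s)=\sum_j\lambda_jE_S(s,g_j)\Big\}$$
is then a non-empty affine subspace. These subspaces decrease as $S$ grows, so they have a common point, and $F(s)=\sum_j\lambda_jE(s,g_j)$.

Finally, the coefficients of $E(s,g_j)$ are non-negative, and by \eqref{eq:density} and \eqref{eq:Mbounds}
$$E(\alpha+\eta,g_j)\ll\exp\Big(\sum_pg_j(p)p^{-\eta}\Big)\ll\eta^{-\kappa}.$$
Hence $c_0/\eta\leq|F^{\varphi_0}(\alpha+\eta)|\ll\eta^{-\kappa}$, and together with Step 2 this gives $\kappa=1$.\hfill\qed

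\section{Proof of Theorem \ref{thm:shintani}}\label{sec:shintani}

Here and in the next section we use the following observation: \eqref{eq:level} holds, with a small $\theta$, as soon as each of its terms is $O(d^Cx^{\alpha-\eps})$ for some constants $C,\eps>0$.

Let $j\in\{2,3\}$. For an \'etale $\Q_p$-algebra $K_p$ of degree $j$, let $D(K_p)$ be the power of $p$ generating its discriminant. Let $\mu_{j,p}$ be the probability measure on the isomorphism classes of these algebras which is proportional to $1/(|\Aut K_p|\,D(K_p))$. Given a squarefree $q$ and an algebra $K_p$ for each $p\mid q$, the number of isomorphism classes of fields $K$ of degree $j$ with $0<\pm D_K\leq x$ and $K\otimes\Q_p\simeq K_p$ for all $p\mid q$ is
\begin{equation}\label{eq:fields}
C_j^\pm\,x\prod_{p\mid q}\mu_{j,p}(K_p)+O(q^3x^{5/6}),\qquad C_2^+=C_2^-=\frac1{2\zeta(2)},\qquad C_3^-=3C_3^+=\frac1{4\zeta(3)}.
\end{equation}
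For $j=3$ this is a weak form of Theorem 1.3 of Bhargava, Taniguchi and Thorne \cite{BTT}. For $j=2$ it is the classical count of squarefree integers in arithmetic progressions; see also \cite[\S8]{BTT}. For $p\geq5$, the masses of the sets $D(K_p)=1,p,p^2$ are in the ratios $1:p^{-1}:0$ if $j=2$ and $1:p^{-1}:p^{-2}$ if $j=3$, and no other discriminant occurs. For every $p$ we have $D(K_p)\leq p^5$.

By \eqref{eq:fields}, the number of cubic fields with $|D_K|=n$, of given or of arbitrary signature, has main term $c\,g(d)x$, where $g(p^v)=\mu_{3,p}\{K_p:p^v\mid D(K_p)\}$. This $g$ is a density with $g(p)<1$ for all $p$, so $E(s,g)$ has first coefficient $1$. No cubic field has discriminant $\pm1$, and the second assertion of the theorem follows from Theorem \ref{thm:main}.

For the first assertion we use the formula of Datskovsky and Wright \cite{DW} (see also \cite[\S1]{Th2}):
\begin{equation}\label{eq:DW}
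\xi^\pm(s)=\sum_{\pm D_{\mathcal A}>0}\frac2{|\Aut\mathcal A|}\sum_{f\geq1}\frac{N_{\mathcal A}(f)}{(|D_{\mathcal A}|f^2)^s},\qquad\sum_{f\geq1}\frac{N_{\mathcal A}(f)}{f^s}=\zeta(2s)\zeta(3s-1)\frac{\zeta_{\mathcal A}(s)}{\zeta_{\mathcal A}(2s)}.
\end{equation}
Here $\mathcal A$ runs over the \'etale cubic $\Q$-algebras, and $\zeta_{\mathcal A}$ is the product of the Dedekind zeta functions of the factors of $\mathcal A$. We have $0\leq N_{\mathcal A}(f)\leq N^*(f)$, where $\sum_fN^*(f)f^{-s}=\zeta(2s)\zeta(3s-1)\zeta(s)^3$. This series converges for $\sigma>1$, and $N^*(p^e)\leq(e+1)^4p^{\lfloor e/3\rfloor}$.

Let $a_j^\pm(n)$ be the sum of $N_{\mathcal A}(f)$ over the fields $K$ of degree $j$ and the integers $f\geq1$ with $\pm D_Kf^2=n$, where $\mathcal A=\Q\times K$ if $j=2$ and $\mathcal A=K$ if $j=3$. The coefficients of $\xi^\pm$ differ from $a_2^\pm+2a_3^\pm$ only through $\Q^3$ and the cyclic cubic fields. There are $O(x^{1/2})$ such fields of discriminant at most $x$ (Cohn \cite{Co}), so the absolute values of the differences for $n\leq x$ have sum $O(x^{2/3})$.

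The function $N_{\mathcal A}$ is multiplicative, and $N_{\mathcal A}(p^e)$ depends only on $K_p=K\otimes\Q_p$; we denote it by $N(K_p,e)$. Given $d$ and $f$, both $N_{\mathcal A}(f)$ and the condition $d\mid D_Kf^2$ depend only on the algebras $K_p$ with $p\mid df$, for which there are $O(df)$ choices. We apply \eqref{eq:fields}, with $x/f^2$ in place of $x$, when $f\leq x^{1/100}$. The larger $f$ contribute $\ll x\sum_{f>x^{1/100}}N^*(f)f^{-2}\ll x^{199/200}$, both to the count and to the sum of the main terms. We obtain
$$\sum_{\substack{n\leq x\\ d\mid n}}a_j^\pm(n)=C_j^\pm\,x\prod_p\sum_{v\geq v_p(d)}\omega_{j,p}(v)+O(d^4x^{199/200}),\qquad\omega_{j,p}(v)=\sum_{\substack{K_p,\ e\geq0\\ D(K_p)p^{2e}=p^v}}\frac{\mu_{j,p}(K_p)N(K_p,e)}{p^{2e}}.$$
The terms with $e\geq1$ contribute $O(p^{-2})$ to $\sum_v\omega_{j,p}(v)$. So $a_j^\pm$ has main term $C_j^\pm B_jg_j(d)x$, where
$$B_j=\prod_p\sum_{v\geq0}\omega_{j,p}(v)\in(0,\infty),\qquad g_j(p^v)=\frac{\sum_{u\geq v}\omega_{j,p}(u)}{\sum_{u\geq0}\omega_{j,p}(u)}.$$
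From the description of $\mu_{j,p}$ and the bound for $N^*(p^e)$ we get
$$g_j(p)=p^{-1}+O(p^{-2}),\qquad g_j(p^v)\ll\min(p^{-2},p^{-(v-5)/2})\quad(v\geq2).$$
Hence $g_2$ and $g_3$ are densities of dimension $1$ whose difference is summable as in \eqref{eq:close}.

They are distinct. Indeed, $N(K_p,1)$ is the number of primes of degree one of $\mathcal A$ above $p$, and its mean over the unramified algebras $K_p$ is $2$ for $j=2$ and $1$ for $j=3$. No quadratic or cubic \'etale $\Q_3$-algebra has discriminant $9$. So $\omega_{j,3}(2)/\omega_{j,3}(0)$ equals $2/9$ for $j=2$ and $1/9$ for $j=3$. As $g_2(1)=g_3(1)=1$, the two densities are linearly independent.

The coefficients of $F=c_+\xi^++c_-\xi^-$ thus have main term
$$\big((c_++c_-)C_2^+B_2\,g_2(d)+2(c_++3c_-)C_3^+B_3\,g_3(d)\big)x,$$
which is not identically zero. They are dominated by the coefficients of $|c_+|\xi^++|c_-|\xi^-$, so Theorem \ref{thm:general} applies. If $(Z_1)$ fails, then $F$ is a linear combination of $E(s,g_2)$ and $E(s,g_3)$. Now $\omega_{j,p}(0)>0$ for all $p$, and $\omega_{j,p}(1)/\omega_{j,p}(0)=1/p$ for $p\geq5$. So both Euler products have coefficient $1$ at $n=1,5,7$. By \eqref{eq:DW}, the coefficients of $F$ at these integers are $c_+/3$, $c_+$ and $c_-$, coming from $\Q^3$, $\Q\times\Q(\sqrt5)$ and $\Q\times\Q(\sqrt{-7})$. They are equal only if $c_+=c_-=0$.\hfill\qed

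\section{Proof of Theorem \ref{thm:forms}}\label{sec:forms}

Let $P\in\Z[x_1,\dots,x_m]$ be any non-zero form of degree $D\geq1$, and put
$$\alpha=m/D,\qquad g(d)=d^{-m}\,\#\{u\bmod d:d\mid P(u)\}.$$
We first check that $g$ is a density, whose dimension $\kappa$ is the number of distinct irreducible factors of $P$ over $\Q$. Multiplicativity and monotonicity are clear. After a change of variables in $\mathrm{GL}_m(\Z)$, the coefficient $c$ of $x_1^D$ is non-zero. For fixed $u_2,\dots,u_m\in\Z_p$, factor $P$ as a polynomial in $u_1$ over $\overline{\Q}_p$. If $p^v\mid P(u)$, then $u_1$ lies within $p$-adic distance $(|c|p^{-v})^{1/D}$ of one of the $D$ roots, so $g(p^v)\ll p^{-v/D}$. By the theorem of Lang and Weil \cite{LW}, for large $p$ we have $g(p)=\nu(p)/p+O(p^{-3/2})$, where $\nu(p)$ is the number of distinct absolutely irreducible factors of $P$ fixed by a Frobenius element at $p$. Mertens' theorem for number fields now gives \eqref{eq:density}.

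We count lattice points with Davenport's lemma \cite{Da}. If $\mathcal R\subset\R^m$ is a semialgebraic set of bounded complexity, contained in a cube of side $U\geq1$, then it contains $\mathrm{vol}(\mathcal R)d^{-m}+O(U^{m-1})$ points of each coset of $d\Z^m$. Therefore
\begin{equation}\label{eq:lattice}
\#\{u\in\mathcal R\cap\Z^m:d\mid P(u)\}=g(d)\,\mathrm{vol}(\mathcal R)+O(d^mU^{m-1}).
\end{equation}

\medskip
(a) We take $\mathcal R=\{u:0<P(u)\leq x\}$ and $U\ll x^{1/D}$. By \eqref{eq:lattice}, the number $a(n)$ of representations of $n$ by $P$ has main term $\mathrm{vol}\{P\leq1\}\,g(d)x^\alpha$. Since $P$ has no repeated factors, it has $O(p^{m-2})$ singular zeros modulo $p$, and Hensel's lemma gives $g(p^2)\ll p^{-2}$. As $\sum_pg(p)$ diverges, $g(p)>g(p^2)$ for infinitely many $p$. Fix $n_0$ with $a(n_0)\neq0$. If the series were a multiple of $E(s,g)$, then for all large $p$ we would have
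$$\frac{a(n_0p)}{a(n_0)}=p^{m/D}\,\frac{g(p)-g(p^2)}{1-g(p)}.$$
The left-hand side is rational, while the right-hand side is irrational for infinitely many $p$. So Theorem \ref{thm:main} gives $(Z_{m/D})$.

\medskip
(b) Let $m\geq2$ be the rank of $\mathfrak g$. To each positive coroot attach the linear form in $u_1,\dots,u_m$ whose coefficients are its coordinates in the basis of simple coroots, and let $P$ be the product of these forms. There are $D=mh/2\geq3$ of them. They are pairwise non-proportional and have non-negative integer coefficients. Thus $\kappa=D$ and $\alpha=2/h$. By Weyl's dimension formula,
$$\zeta_{\mathfrak g}(s)=P(1,\dots,1)^s\sum_{n\geq1}a(n)n^{-s},\qquad a(n)=\#\{u\in\Z_{\geq1}^m:P(u)=n\}.$$
Since $\kappa\neq1$, by Theorem \ref{thm:general} it suffices to show that $a(n)$ has main term $c\,g(d)x^\alpha$ with $c>0$. The region $P\leq x$ is now unbounded, and we control its cusps by comparing Coxeter numbers, as in \cite{LL}.

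Let $u\in\R_{>0}^m$, and number the coordinates so that $u_1\leq\dots\leq u_m$. Let $D_i$ be the number of our linear forms which involve only $u_1,\dots,u_i$, so that $D_0=0$ and $D_m=D$. For $0<i<m$ these forms correspond to a proper parabolic subsystem of rank $i$. The Coxeter number of an irreducible root system exceeds the height of its highest root by one, so every component of this subsystem has Coxeter number less than $h$. Hence $D_i<iD/m$, that is, $iD/m-D_i\geq1/m$. Each form is at least as large as the largest variable it involves, and therefore
$$P(u)\geq\prod_{i=1}^mu_i^{D_i-D_{i-1}}=(u_1\cdots u_m)^{D/m}\prod_{i=1}^{m-1}\Big(\frac{u_{i+1}}{u_i}\Big)^{iD/m-D_i}\geq(u_1\cdots u_m)^{D/m}\Big(\frac{\max_iu_i}{\min_iu_i}\Big)^{1/m}.$$

Cover $\R_{>0}^m$ by the boxes $\prod_i[2^{j_i},2^{j_i+1})$ with $j_i\in\Z$. The number of lattice points in such a box is at most its volume. If a box meets $\{P\leq x\}$ and $\max_ij_i-\min_ij_i=e$, the last inequality shows that its volume is $O(x^\alpha2^{-e/D})$. For given $e$ there are $O((e+1)^m)$ possibilities for the differences $j_i-j_1$, and when these are fixed the volumes form a geometric progression. It follows that $\{u\in\R_{>0}^m:P(u)\leq x\}$ has finite volume, which by homogeneity is $cx^\alpha$ with $c>0$. It also follows that, for $Q\geq1$, the part of this region where $\max_iu_i>Q\min_iu_i$ has volume and number of lattice points $O(x^\alpha Q^{-1/(2D)})$.

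The remaining part lies in a cube of side $U=Qx^{1/D}$, because $P(u)\geq(\min_iu_i)^D$. We apply \eqref{eq:lattice} to it with $Q=x^{1/(2mD)}$, and obtain
$$\sum_{\substack{n\leq x\\ d\mid n}}a(n)=c\,g(d)x^\alpha+O\big(d^mx^{\alpha-1/(4mD^2)}\big).$$
This gives the required main term.\hfill\qed

\end{document}
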